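\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\ff}{{\boldsymbol f}}
\newcommand{\EE}{{\boldsymbol E}}
\newcommand{\St}{{\boldsymbol S}}
\newcommand{\YY}{{\boldsymbol Y}}
\newcommand{\XX}{{\boldsymbol\Xi}}
\newcommand{\JJ}{{\boldsymbol J}}
\newcommand{\RR}{{\boldsymbol R}}
\newcommand{\HH}{{\boldsymbol H}}
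\newcommand{\ee}{{\boldsymbol\varepsilon}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{{\overline\Omega}}
\newcommand{\DL}{\mathscr D_\Lambda}
\newcommand{\GG}{\mathscr G}
\newcommand{\NN}{\mathscr N}
\newcommand{\Dk}{\mathsf D^k}
\newcommand{\pD}{\varphi_{_{\rm D}}}
\newcommand{\pC}{\varphi_{_{\rm CH}}}
\newcommand{\pT}{\varphi_{_{\rm TH}}}
\newcommand{\eT}{e_{_{\rm TH}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Thermomechanics of completely damageable materials\\ under diffusion: existence beyond disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a three-dimensional Kelvin--Voigt solid with inertia, phase transformation, diffusion and heat transfer. It undergoes rate-independent damage which can annihilate both its elastic and its viscous moduli. The damage gradient enters the energy quadratically, so the damage field need not be continuous. We prove that weak solutions exist globally in time for large data. The stress obeys the constitutive law in terms of the actual displacement, the damage flow rule holds with its energy equality, and the heat equation holds with all dissipative sources. The total energy balances up to a nonnegative kinetic term carried by the destroyed set, which vanishes for bounded displacements. The main tool is a Korn inequality whose weights are powers of an arbitrary nonnegative bounded subharmonic function. It has no exceptional set and requires no regularity of the set where the weight vanishes.
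\end{abstract}

\noindent\textbf{AMS classification:} 35K65, 35Q74, 74A15, 74F10, 74R05, 74R20, 26D10, 31B05.

\medskip
\noindent\textbf{Keywords:} complete damage, visco-elastodynamics, phase-field fracture without residual stiffness, diffusion, weighted Korn inequality, Agmon estimate, time discretisation, convergence.

\section{Introduction}

This paper follows a visco-elastic solid past the instant at which a part of it has lost all stiffness and all viscosity. The setting is the thermodynamical model of Roub\'\i\v cek and Tomassetti \cite{RT}. On a body $\Om\subset\R^3$ and a time interval $I=[0,T]$, the unknowns are:
\begin{itemize}\itemsep0pt
\item the displacement $\uu$, with values in $\R^3$,
\item the phase field $\chi$, with values in a convex set $K\subset\R^N$,
\item the concentration $c$ of a diffusant,
\item the damage variable $d\in[0,1]$, where $d=0$ means destroyed material,
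\item the temperature $\theta\ge0$.
\end{itemize}
With $\ee(\uu)$ denoting the symmetric gradient, the stress is
\begin{equation}\label{stress}
\St=a(d)\big(\bC\EE+\bD\ee(\dot\uu)\big),\qquad \EE=\ee(\uu)-\bE\chi,\qquad a(0)=0 .
\end{equation}
The condition $a(0)=0$ is what is meant by \emph{complete} damage. It is excluded in \cite{RT} because of its mathematical difficulty. A residual stiffness and viscosity are likewise kept in the theories of dynamic damage and phase-field fracture in \cite{LRR,LOS,LRTT}.

There are three obstacles. The energy controls only $\sqrt{a(d)}\,\ee(\uu)$, to which the classical Korn inequality does not apply. Next, with the usual gradient term $|\nabla d|^2$, the set $\{d>0\}$ need not be open, so one cannot work locally in the surviving material. Finally, the driving force of damage and the heat production are quadratic in the strain and in its rate. Their convergence is normally obtained by testing the limit equation by $\dot\uu$, and this test is no longer available.

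Earlier work has dealt with these obstacles in several ways. For Fr\'emond's model, solutions are constructed locally in time, before the degeneracy occurs \cite{AS,BSS}. For quasistatic rate-independent damage, the problem is recast in terms of stresses and energies, leaving the displacement undefined \cite{BMR,Mie,MRZ}. Heinemann and Kraus \cite{HK} recover a displacement on a shrinking domain, for quasistatic equilibrium and a continuous damage field. Complete loss of stiffness is compatible with inertia if some viscosity survives \cite{MRZ,Rou19}. The closest work is by Rocca and Rossi \cite{RR}, who let both moduli vanish in the presence of inertia and heat transfer, for rate-dependent damage. Their degenerate limit uses a gradient term that makes $d$ continuous. It omits the quadratic heat sources, and the limit problem is formulated through auxiliary stresses and inequalities.

Our main result, Theorem~\ref{main}, gives global weak solutions for \eqref{stress} with the ordinary Laplacian in the damage equation. They satisfy all five evolution laws of the model with no defect terms. The degradation function may be $a(d)=d$, $a(d)=d^2$, or any other power $d^m$ with $m\ge1$. As far as we know, this is new even for the isothermal problem without diffusion, which includes the fracture model of \cite{LOS} with zero residual stiffness. One question stays open. The total-energy balance contains a nonnegative measure, which can be read as the kinetic energy of infinitely fine debris. We show that it is carried by the destroyed set and vanishes when $\uu$ is bounded, but we do not prove that it always vanishes.

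The proof starts from the fact that a stable damage profile satisfies $\Delta d\ge-\Lambda$ for a fixed constant $\Lambda$. We show in Theorem~\ref{korn} that this alone implies
\[
\|d^p\uu\|_{H^1(\Om)}\le C\big(\|d^m\ee(\uu)\|_{L^2(\Om)}+\|\uu\|_{L^1(\Om)}\big)
\]
for a suitable $p$. Korn inequalities for cracked bodies, such as those in \cite{CCS,CCF,Fri}, discard an exceptional set or subtract different rigid motions on different pieces. Here neither is needed, because subharmonicity ties every point where $d$ is positive to a piece of material of definite size. The second tool, Lemma~\ref{local}, shows that no energy can reach the surviving material through thin damaged channels. Together they yield strong convergence of the stresses.

Section~\ref{sec:model} presents the model and some examples, and Section~\ref{sec:results} contains the assumptions and the results. The two tools are proved in Section~\ref{sec:korn}, which is independent of the evolution problem. Existence is proved in Section~\ref{sec:proof} by a fractional-step scheme that uses no residual stiffness either. Besides the unknowns, the following symbols recur:
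\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
$\vv=\dot\uu$ & velocity & $\mu$ & chemical potential\\
$\bC,\ \bD$ & moduli of the intact material & $w$ & thermal part of the internal energy\\
$\bE\chi$ & transformation strain & $\mathbf M,\ \mathbf K$ & mobility, heat conductivity\\
$\alpha$ & toughness & $\ff,\ h_{\rm s},\ q_{\rm s}$ & bulk force, supplies of diffusant and heat
\end{tabular}
\end{center}

\section{The model: balance laws, dissipation, and examples}\label{sec:model}

We refer to \cite{RT} for the thermodynamical derivation. The free energy is
\begin{equation}
\psi=\tfrac12a(d)\bC\EE{:}\EE+\pD(d)+\pC(\chi,c)+\pT(\chi,\theta)
+\frac{\kappa_1}2|\nabla\chi|^2+\frac{\kappa_2}2|\nabla d|^2+\delta_K(\chi)+\delta_{[0,1]}(d),
\end{equation}
where $\delta_K$ is the indicator function of convex analysis. We put
\begin{equation}\label{constit}
\mu=\partial_c\pC(\chi,c),\qquad w=\eT(\chi,\theta):=\pT-\theta\partial_\theta\pT,\qquad \beta(\chi,\theta):=\partial_\chi\pT .
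\end{equation}
The phase field has the dissipation potential $\zeta(\dot\chi)=\frac12b|\dot\chi|^2+\gamma|\dot\chi|$. Damage cannot heal and dissipates $\alpha(\chi)|\dot d|$. The coefficients $b,\gamma,\mathbf M,\mathbf K$ depend on $(\chi,c,d,\theta)$. The balance laws in $Q=(0,T)\times\Om$ are
\begin{subequations}\label{system}
\begin{align}
&\varrho\ddot\uu-\operatorname{div}\St=\ff,\\
&\partial\zeta(\dot\chi)-\kappa_1\Delta\chi+\partial\delta_K(\chi)\ni\mathfrak g:=a(d)\bE^\top\bC\EE-\partial_\chi\pC(\chi,c)-\beta(\chi,\theta),\label{sys-chi}\\
&\dot c-\operatorname{div}(\mathbf M\nabla\mu)=0,\\
&\partial\delta_{(-\infty,0]}(\dot d)-\alpha(\chi)-\kappa_2\Delta d+\tfrac12a'(d)\bC\EE{:}\EE+\pD'(d)+\partial\delta_{[0,1]}(d)\ni0,\label{sys-d}\\
&\dot w-\operatorname{div}(\mathbf K\nabla\theta)=\xi-\alpha(\chi)\dot d+\beta(\chi,\theta){\cdot}\dot\chi,
\end{align}
\end{subequations}
where
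\begin{equation}\label{xi}
\xi=a(d)\bD\ee(\dot\uu){:}\ee(\dot\uu)+b|\dot\chi|^2+\gamma|\dot\chi|+\mathbf M\nabla\mu{\cdot}\nabla\mu .
\end{equation}
Both $\xi$ and $-\alpha(\chi)\dot d$ are nonnegative, as the dissipation inequality requires. The body is clamped on a measurable, possibly empty, part $\Gamma_{\rm D}$ of $\Gamma=\partial\Om$ and is free of traction elsewhere. The other boundary and initial conditions are
\begin{subequations}\label{bcic}
\begin{gather}
\nabla\chi{\cdot}\mathbf n=0,\quad\nabla d{\cdot}\mathbf n=0,\quad\mathbf M\nabla\mu{\cdot}\mathbf n=h_{\rm s},\quad\mathbf K\nabla\theta{\cdot}\mathbf n=q_{\rm s}\quad\text{on }\Sigma=(0,T)\times\Gamma,\\
(\uu,\dot\uu,\chi,c,d,\theta)|_{t=0}=(\uu_0,\vv_0,\chi_0,c_0,d_0,\theta_0).
\end{gather}
\end{subequations}

\begin{example}[\textsl{Pulverization of hydrides}]
Let $c$ be the hydrogen concentration, $\chi\in[0,1]$ the hydride fraction, $\bE\chi$ the swelling, and $\pC=\frac k2(c-\chi)^2$. A decreasing $\alpha$ describes embrittlement. As noted in \cite{RT}, swelling can reduce such materials to powder. Describing this requires $a(0)=0$.
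\end{example}

\begin{example}[\textsl{Phase-field fracture without residual stiffness}]
Take $K=\{0\}$, $a(d)=d^2$, $\pD(d)=(1-d)^2/(4\ell)$, $\kappa_2=2\ell$ and $\alpha=0$. Then $(\uu,d)$ decouples from the other fields and solves the dynamic Ambrosio--Tortorelli system of \cite{LOS} with the residual parameter set to zero. The choice $\pD=0$, $\alpha>0$ gives the variant with an elastic threshold. Initial cracks on which $d_0=0$ are allowed.
\end{example}

\begin{remark}[\textsl{Differences from the incomplete-damage model}]
A destroyed region has no strain and cannot carry a surface load. We therefore omit surface tractions and the dependence of $\zeta,\mathbf M,\mathbf K$ on $\EE$, both admitted in \cite{RT}. We also take the elastic energy quadratic, let the viscosity act on the total strain rate, and assume $\vv_0\in H^1$. These three choices are used in Lemma~\ref{further}. The bounds imposed below on $K$, $\pC$ and $\beta$ keep the standard parts of the proof short.
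\end{remark}

\section{Data qualification, weak formulation, and the main results}\label{sec:results}

We omit target spaces from the notation for Lebesgue and Sobolev spaces, write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, and put $V=\{\zz\in H^1(\Om;\R^3):\zz=0\text{ on }\Gamma_{\rm D}\}$. For some $\epsilon,C>0$ and $m\ge1$ we assume:
\begin{subequations}\label{ass}
\begin{align}
&\Om\subset\R^3\text{ is a bounded }C^2\text{ domain},\quad\varrho,\kappa_1,\kappa_2>0,\quad K\text{ is compact and convex},\\
&\bC,\bD\text{ are symmetric and positive definite on }\R^{3\times3}_{\rm sym},\quad\bE:\R^N\to\R^{3\times3}_{\rm sym}\text{ is linear},\\
&a\in C([0,1])\text{ is nondecreasing},\quad\epsilon s^m\le a(s)\le Cs,\label{ass-a}\\
&\pD\text{ is Lipschitz},\quad0\le\alpha\in C^1(\R^N),\\
&\pC\in C^2(\R^N{\times}\R)\text{ has bounded second derivatives},\quad\partial^2_{cc}\pC\ge\epsilon,\\
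&\eT\in C^1(\R^N{\times}[0,\infty)),\quad\beta\in C(\R^N{\times}[0,\infty)),\quad\eT(\cdot,0)=0,\quad\beta(\cdot,0)=0,\\
&\epsilon\le\partial_\theta\eT\le C\quad\text{and}\quad|\partial_\chi\eT|+|\beta|\le C\quad\text{on }K{\times}[0,\infty),\label{ass-th}\\
&b,\gamma,\mathbf M,\mathbf K\text{ are continuous and bounded},\quad b\ge\epsilon,\quad\gamma\ge0,\\
&\mathbf M,\mathbf K\text{ are symmetric and uniformly positive definite}.
\end{align}
\end{subequations}
For example, $\pT=c_{\rm v}\theta(1-\ln\theta)+l(\chi)\theta/(1+\theta)$ is admissible if $c_{\rm v}>0$ and $l\ge0$ is smooth.

The functional that drives damage is
\[
\GG(\EE,\chi,d)=\int_\Om\tfrac12a(d)\bC\EE{:}\EE+\frac{\kappa_2}2|\nabla d|^2+\pD(d)-\alpha(\chi)d\dd x .
\]
A function $d\in H^1(\Om;[0,1])$ is \emph{semistable} for $(\EE,\chi)$ if $\GG(\EE,\chi,d)$ is finite and
\begin{equation}\label{semi}
\GG(\EE,\chi,d)\le\GG(\EE,\chi,\tilde d)\qquad\text{for all }\tilde d\in H^1(\Om)\text{ with }0\le\tilde d\le d .
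\end{equation}
The loading and the initial data are to satisfy
\begin{subequations}\label{data}
\begin{align}
&\ff\in L^2(Q),\quad h_{\rm s},q_{\rm s}\in L^2(\Sigma),\quad q_{\rm s}\ge0,\quad\uu_0,\vv_0\in V,\quad\chi_0\in H^1(\Om;K),\\
&c_0\in H^1(\Om),\quad0\le\theta_0\in L^2(\Om),\quad d_0\text{ is semistable for }(\ee(\uu_0)-\bE\chi_0,\chi_0).
\end{align}
\end{subequations}

To give a meaning to the strain, we need our first result. For $\Lambda\ge0$ let
\begin{equation}\label{DL}
\DL=\Big\{d\in H^1(\Om;[0,1]):\ \int_\Om\nabla d{\cdot}\nabla\phi\dd x\le\Lambda\int_\Om\phi\dd x\ \text{ for all }0\le\phi\in H^1(\Om)\Big\}.
\end{equation}
This set is weakly closed in $H^1(\Om)$, and the choice $\phi=d$ shows that it is bounded.

\begin{theorem}[\textsc{Korn's inequality with subharmonic weights}]\label{korn}
Let $\Om\subset\R^3$ be a bounded $C^2$ domain, $m\ge1$ and $\Lambda\ge0$. There are $p=p(\Om,m)\ge m+1$ and $C=C(\Om,m,\Lambda)$ such that
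\begin{equation}\label{korn-ineq}
\|d^p\uu\|_{H^1(\Om)}\le C\big(\|d^m\ee(\uu)\|_2+\|\uu\|_1\big)\qquad\text{for all }d\in\DL,\ \uu\in H^1(\Om;\R^3).
\end{equation}
\end{theorem}

An $H^1$-bound on $d$ cannot replace \eqref{DL}. Indeed, let $d$ be a bump of height $1$ on a ball of radius $r$, and let $\uu$ be a constant of size $r^{-3}$ on this ball, cut off in the double ball. As $r\to0$, the right-hand side of \eqref{korn-ineq} stays bounded and the left-hand side does not.

In the evolution problem we fix this $p$ and $\Lambda=(\operatorname{Lip}\pD+\max_K\alpha)/\kappa_2$. If $d\in\DL$ and $d^p\zz\in H^1(\Om)$, then $\zz$ has the approximate gradient
\[
\nabla\zz=d^{-p}\nabla(d^p\zz)-p\,d^{-1}\zz\otimes\nabla d\qquad\text{a.e.\ on }\{d>0\}.
\]
We denote its symmetric part by $\ee(\zz)$. Expressions with a factor $a(d)$ or $\sqrt{a(d)}$ are understood to be zero on $\{d=0\}$. The displacements of finite energy form the space
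\[
W(d)=\big\{\zz\in L^2(\Om;\R^3):\ d^p\zz\in V,\ \sqrt{a(d)}\,\ee(\zz)\in L^2(\Om)\big\}.
\]
Further, $\Phi(\chi)=\int_\Om\frac{\kappa_1}2|\nabla\chi|^2+\delta_K(\chi)\dd x$ is regarded as a convex functional on $L^2(\Om;\R^N)$. For damage we use the energetic formulation of \cite{MT}, in the form adapted to coupled processes in \cite{Rou10}.

\begin{definition}\label{def}
A weak solution of \eqref{system}--\eqref{bcic} is a quintuple $(\uu,\chi,c,d,\theta)$ with the following properties. The map $d:I\to\DL$ is nonincreasing, $\uu(t),\dot\uu(t)\in W(d(t))$ for all $t$, and
\begin{gather*}
\uu\in H^2(I;L^2(\Om)),\qquad d^p\uu,\ d^p\dot\uu\in L^\infty(I;V),\qquad\sqrt{a(d)}\,\EE,\ \sqrt{a(d)}\,\ee(\dot\uu)\in L^\infty(I;L^2(\Om)),\\
\chi\in H^1(I;L^2(\Om))\cap L^\infty(I;H^1(\Om)),\qquad c\in L^2(I;H^1(\Om))\cap H^1(I;H^1(\Om)^*),\\
0\le\theta\in L^\infty(I;L^1(\Om))\cap L^r(I;W^{1,r}(\Om))\quad\text{for all }1\le r<5/4 .
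\end{gather*}
The initial values of $\uu,\dot\uu,\chi,c,d$ are attained. With $\St,\mu,w,\mathfrak g,\xi$ given by \eqref{stress}, \eqref{constit}, \eqref{sys-chi} and \eqref{xi}, for a.a.\ $t$,
\begin{subequations}
\begin{align}
&\int_\Om\varrho\ddot\uu{\cdot}\zz+\St{:}\ee(\zz)\dd x=\int_\Om\ff{\cdot}\zz\dd x\qquad\forall\zz\in V,\label{w-u}\\
&\partial\zeta(\dot\chi)+\partial\Phi(\chi)\ni\mathfrak g\qquad\text{in }L^2(\Om;\R^N),\label{w-chi}\\
&\langle\dot c,z\rangle+\int_\Om\mathbf M\nabla\mu{\cdot}\nabla z\dd x=\int_\Gamma h_{\rm s}z\dd S\qquad\forall z\in H^1(\Om).\label{w-c}
\end{align}
For every $t\in I$, the function $d(t)$ is semistable for $(\EE(t),\chi(t))$, and $\GG(t):=\GG(\EE(t),\chi(t),d(t))$ satisfies
\begin{equation}\label{w-d}
\GG(t)=\GG(0)+\int_0^t\!\!\int_\Om a(d)\bC\EE{:}\big(\ee(\dot\uu)-\bE\dot\chi\big)-d\,\alpha'(\chi){\cdot}\dot\chi\dd x\dd s .
\end{equation}
For all $z\in C^1(\overline Q)$ with $z(T)=0$,
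\begin{multline}\label{w-th}
\int_Q\mathbf K\nabla\theta{\cdot}\nabla z-\big(w+\alpha(\chi)d\big)\dot z\dd x\dd t
=\int_Q\big(\xi+(\beta+d\,\alpha'(\chi)){\cdot}\dot\chi\big)z\dd x\dd t\\
+\int_\Sigma q_{\rm s}z\dd S\dd t+\int_\Om\big(\eT(\chi_0,\theta_0)+\alpha(\chi_0)d_0\big)z(0)\dd x .
\end{multline}
\end{subequations}
\end{definition}

For smooth fields, semistability gives the threshold condition in \eqref{sys-d}, and the equality \eqref{w-d} says that damage grows only where the threshold is reached. As in \cite{RT}, the heat produced by damage has been integrated by parts in \eqref{w-th}.

To describe the destroyed set pointwise, we use the Borel representative
\[
d^*(x)=\liminf_{s\to0}\fint_{\Om\cap B(x,s)}d\dd y,\qquad x\in\cOm .
\]

\begin{theorem}[\textsc{Global existence with complete damage}]\label{main}
Let \eqref{ass} and \eqref{data} hold. Then there is a weak solution in the sense of Definition~\ref{def}. Moreover, there are nonnegative measures $\mathfrak m_t$ on $\cOm$, concentrated on $\{d(t)^*=0\}$, such that
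\begin{equation}\label{total}
\mathscr E(t)+\mathfrak m_t(\cOm)=\mathscr E(0)+\int_0^t\Big(\int_\Om\ff{\cdot}\dot\uu\dd x+\int_\Gamma q_{\rm s}+\mu h_{\rm s}\dd S\Big)\dd s\qquad\text{for a.a.\ }t,
\end{equation}
where
\[
\mathscr E=\int_\Om\frac\varrho2|\dot\uu|^2+\tfrac12a(d)\bC\EE{:}\EE+\pD(d)+\pC(\chi,c)+w+\frac{\kappa_1}2|\nabla\chi|^2+\frac{\kappa_2}2|\nabla d|^2\dd x .
\]
If $\uu(s)\in L^\infty(\Om)$ for a.a.\ $s<t$, then $\mathfrak m_t=0$.
\end{theorem}

\section{Korn's inequality and locality for subharmonic damage profiles}\label{sec:korn}

In this section, constants depend only on $\Om$, $\Lambda$ and $m$, and we omit Lebesgue measure from integrals. We write $\Om(y,s)=\Om\cap B(y,s)$ and denote the Hardy--Littlewood maximal operator by $\mathcal M$; its argument is extended by zero outside $\Om$. A \emph{scale} is a number $2^{-j}$ with $j\in\mathbb N$.

Since $\Om$ is Lipschitz, there are $A\ge5$, $c_\Om>0$ and a scale $s_\Om<\frac12\operatorname{diam}\Om$ with the following properties for $y\in\cOm$ and $s\le s_\Om$. First, $|\Om(y,s)|\ge100c_\Om s^3$. Second, there is a ball $B^*\subset\Om$ of radius $s$ such that every segment from $U:=\Om(y,5s)\cup B^*$ to $B^*$ lies in $\Om(y,As)$. Writing $G[z,z']$ for the integral of $G\ge0$ over the segment $[z,z']$, we get from Fubini's theorem
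\begin{equation}\label{segments}
\fint_U\fint_{B^*}G[z,z']\dd z'\dd z\le Cs^{-2}\int_{\Om(y,As)}G .
\end{equation}
With $G=|\nabla f|$ this is a Poincar\'e inequality. Summing it over smaller radii gives, for $f\in H^1(\Om)$,
\begin{equation}\label{ptw-poinc}
\Big|f(y)-\fint_{\Om(y,s)}f\Big|\le Cs\,\mathcal M|\nabla f|(y)\qquad\text{for a.a.\ }y\in\Om\text{ and all }s\le s_\Om .
\end{equation}

For $x\in\cOm$ and $\delta\le s_\Om$, let $g=g_{x,\delta}\in H^1(\Om)$ be the averaged Neumann function, defined by
\begin{equation}\label{green}
\int_\Om\nabla g{\cdot}\nabla\phi+g\phi=\fint_{\Om(x,\delta)}\phi\qquad\forall\phi\in H^1(\Om).
\end{equation}
Then $\int_\Om g=1$, and with $C=C(\Om)$,
\begin{equation}\label{green-est}
C^{-1}\le(|y-x|+\delta)\,g(y)\le C,\qquad|\nabla g(y)|\le C(|y-x|+\delta)^{-2}.
\end{equation}
These are the classical bounds for the Green function of $1-\Delta$, averaged over the pole. They follow from the two-sided Gaussian bounds for the Neumann heat kernel \cite{GS} and the local gradient estimate for the Neumann problem in a $C^2$ domain.

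\begin{lemma}[\textsc{Elementary estimates}]\label{elem}
For $d\in\DL$, $z\in H^1(\Om)$, $x\in\cOm$ and $s,\delta\le s_\Om$,
\begin{gather}
\int_\Om z^2|\nabla d|^2\le C\|z\|^2_{H^1(\Om)},\label{cacc}\\
\int_\Om g_{x,\delta}|\nabla d|^2+\int_\Om\frac{|\nabla d(y)|^2}{|y-x|}\dd y\le C,\label{wiener}\\
\operatorname*{ess\,sup}_{\Om(x,s)}d\le C\Big(\fint_{\Om(x,2s)}d\Big)^{1/2}+Cs .\label{moser}
\end{gather}
In particular, multiplication by a Lipschitz function of $d$ is bounded on $H^1(\Om)$ and on $V$.
\end{lemma}

\begin{proof}
For bounded $z$, take $\phi=dz^2$ in \eqref{DL} and use Young's inequality. Truncation then gives \eqref{cacc} in general. The choice $\phi=dg$ and \eqref{green} give
$\int g|\nabla d|^2\le\Lambda-\frac12\int\nabla(d^2){\cdot}\nabla g\le\Lambda+\frac12$.
Letting $\delta\to0$ completes \eqref{wiener}. Since $d^2\le d$, the bound \eqref{moser} is the local maximum principle for subsolutions \cite[Thm.~8.17]{GT}, applied after flattening the boundary and reflecting evenly.
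\end{proof}

Fix a measurable set $O\subset\Om$; later it will be $\{d>\lambda\}$. Call $f\in H^1(\Om)$ \emph{admissible} if $f\ge0$ and $f=0$ a.e.\ outside $O$. For $y\in\Om$ and a scale $s\le s_\Om$, the pair $(y,s)$ is \emph{sound} if some admissible $f$ satisfies
\begin{equation}\label{sound}
s^{-2}\int_{\Om(y,As)}|\nabla f|<\epsilon_0\fint_{\Om(y,s)}f .
\end{equation}
This condition is open in $y$. The pair $(y,s)$ is \emph{usable} if $(y',s)$ is sound for some $y'\in\Om$ with $|y'-y|\le s$. The next lemma fixes $\epsilon_0$. It is a version of the Korn--Poincar\'e inequality of Chambolle, Conti and Francfort \cite{CCF}, and we use their idea of slicing. A rigid motion is an affine map with skew-symmetric gradient.

\begin{lemma}[\textsc{Rigid approximation}]\label{rigid}
There is $\epsilon_0=\epsilon_0(\Om)>0$ with the following property. Let $\uu\in H^1(\Om;\R^3)$, $F=1_O|\ee(\uu)|$ and $J(y,s)=s^{-2}\int_{\Om(y,2As)}F$. To each usable pair one can assign a rigid motion $\RR_{y,s}$ such that, for all $x,\boldsymbol b\in\R^3$,
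\begin{equation}\label{R1}
|\RR_{y,s}(x)-\boldsymbol b|\le C\Big(1+\frac{|x-y|}s\Big)\Big(J(y,s)+\fint_{\Om(y,s)}|\uu-\boldsymbol b|\Big).
\end{equation}
If $(\tilde y,\tilde s)$ is also usable, $|\tilde y-y|\le2s$ and $\tilde s\in\{s,s/2\}$, then
\begin{equation}\label{R2}
|\RR_{y,s}(x)-\RR_{\tilde y,\tilde s}(x)|\le C\Big(1+\frac{|x-y|}s\Big)\big(J(y,s)+J(\tilde y,\tilde s)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $(y',s)$ be sound with $|y'-y|\le s$, let $U,B^*$ belong to $(y',s)$, and put $J=J(y,s)$. Normalize the function $f$ in \eqref{sound} to have mean $1$ on $\Om(y',s)$. By \eqref{segments}, the mean of $|\nabla f|[z,z']$ over $U\times B^*$ is at most $C\epsilon_0$. Hence also $\fint_{B^*}|f-1|\le C\epsilon_0$. So all pairs $(z,z')$, except for a fraction $C\epsilon_0$, satisfy $f(z')>\frac12>|\nabla f|[z,z']$. For almost every such pair, $f$ is positive along $[z,z']$, so almost all of this segment lies in $O$. Integrating along it gives
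\begin{equation}\label{slice}
|(\uu(z)-\uu(z')){\cdot}(z-z')|\le Cs\,F[z,z'] .
\end{equation}
By \eqref{segments}, the mean of $F[z,z']$ is at most $CJ$.

Inscribe a regular tetrahedron in the ball of radius $s/2$ concentric with $B^*$. If $\epsilon_0$ is small, Chebyshev's inequality lets us choose points $z_0,\dots,z_3$ within distance $s/100$ of its vertices, and a set $Z$ with $|Z|\le c_\Om s^3$, such that
\[
|(\uu(z)-\uu(z_i)){\cdot}(z-z_i)|\le CsJ\qquad\text{for all }i\text{ and all }z\in(U\setminus Z)\cup\{z_0,\dots,z_3\}.
\]
The six edges show that the affine interpolant of $\uu$ at the $z_i$ has symmetric gradient bounded by $CJ/s$. So there is a rigid motion $\RR=\RR_{y,s}$ with $|\uu(z_i)-\RR(z_i)|\le CJ$. Since $(\RR(z)-\RR(z_i)){\cdot}(z-z_i)=0$, we get $|(\uu-\RR)(z){\cdot}(z-z_i)|\le CsJ$ on $U\setminus Z$ for each $i$. Taking differences in $i$ yields
\[
|\uu-\RR_{y,s}|\le CJ\qquad\text{on }\Om(y,4s)\setminus Z .
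\]
An affine map bounded by $M$ on a subset of $B(y,4s)$ of measure at least $c_\Om s^3$ is bounded by $CM(1+|x-y|/s)$ at $x$. Together with Chebyshev's inequality for $\uu-\boldsymbol b$, this gives \eqref{R1}. Applied on $\Om(\tilde y,s/2)$ with both exceptional sets removed, it gives \eqref{R2}.
\end{proof}

For a scale $\delta\le s_\Om$, let $\rho(y)$ be the smallest scale $s\in[\delta,s_\Om]$ for which $(y,s)$ is not usable, with $\rho(y)=s_\Om$ if there is none. Two points $y,y'\in\Om$ are \emph{linked} if
\[
|y-y'|<\min\{\rho(y),\rho(y')\}.
\]
The next lemma is where subharmonicity acts. Its proof combines a pointwise Hardy inequality, in the spirit of \cite{Haj,Maz}, with the exponential weights of Agmon \cite{Agm}.

\begin{lemma}[\textsc{Short chains}]\label{chain}
Let $d\in\DL$, $0<\lambda\le\frac12$ and $O=\{d>\lambda\}$. There are an integer $1\le n\le C_0\ln(1/\lambda)+C$, with $C_0=C_0(\Om)$, and a scale $r_*\in[\lambda/(Cn),s_\Om)$ with the following property. Let $x\in\Om$ be a Lebesgue point of $d$ with $d(x)\ge2\lambda$, and let $\delta$ be sufficiently small. Then there are points $x=y_0,y_1,\dots,y_L$ with $L\le n$ such that consecutive points are linked and $\rho(y_L)\ge r_*$.
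\end{lemma}

\begin{proof}
\emph{Step 1: A Hardy inequality.} With the convention $\max\emptyset=0$, put
\[
H(y)=\max\big\{1/s:\ s\in[\delta,s_\Om]\text{ is a scale},\ s\le4|y-x|,\ (y,s)\text{ is not sound}\big\}.
\]
This function is upper semicontinuous and bounded by $1/\delta$. Let $f$ be admissible. If $(y,s)$ is not sound, then $f$ violates \eqref{sound}, and \eqref{ptw-poinc} gives $f(y)\le Cs\mathcal M|\nabla f|(y)$. Thus $Hf\le C\mathcal M|\nabla f|$ a.e. The weights $(|y-x|+\delta)^{-1}$ belong to the class $A_2(\R^3)$ uniformly in $x$ and $\delta$. Muckenhoupt's maximal theorem \cite{Muc} and \eqref{green-est} therefore give, for $g=g_{x,\delta}$,
\begin{equation}\label{hardy}
\int_\Om gH^2f^2\le C(\Om)\int_\Om g|\nabla f|^2\qquad\text{for every admissible }f .
\end{equation}
Where $H>0$ we have $H\ge1/(4|y-x|)$, and hence
\begin{equation}\label{gradg}
|\nabla g|\le C(\Om)\,gH\qquad\text{on }\{H>0\}.
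\end{equation}

\step{Step 2: A bound for the Agmon distance.} Let $\NN(y)$ be the infimum of the line integrals of $H$ over rectifiable curves in $\Om$ from $x$ to $y$. It is locally Lipschitz, and $|\nabla\NN|\le H$ a.e.\ by upper semicontinuity. Let $r_1=c_1\lambda<s_\Om/2$ and $\sigma\in(0,1)$, with $c_1$ and $\sigma$ to be chosen. Put
\[
\NN_*=\inf_{\Om\setminus B(x,r_1)}\NN,\qquad\eta=\big(e^{-\sigma\NN}-e^{-\sigma\NN_*}\big)^+,\qquad f_0=(d-\lambda)^+,\qquad f_1=\eta f_0 .
\]
Both $f_0$ and $f_1$ are admissible, $\eta$ vanishes outside $B(x,r_1)$, and
\begin{equation}\label{gradeta}
f_0|\nabla\eta|\le\sigma H\big(f_1+e^{-\sigma\NN_*}f_0\big).
\end{equation}
We take $\phi=f_0\eta^2g$ in \eqref{DL}. Since
\[
\nabla d{\cdot}\nabla\phi=g\big(|\nabla f_1|^2-f_0^2|\nabla\eta|^2\big)+\big(\tfrac12\nabla(f_1^2)-f_1f_0\nabla\eta\big){\cdot}\nabla g,
\]
the identity \eqref{green} gives
\[
\int_\Om g|\nabla f_1|^2+\frac12\fint_{\Om(x,\delta)}f_1^2\le\int_\Om\big(gf_0^2|\nabla\eta|^2+f_1f_0|\nabla\eta||\nabla g|\big)+(\Lambda+1)\int_{\Om(x,r_1)}g .
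\]
By \eqref{gradg}, \eqref{gradeta} and \eqref{hardy}, the first integral on the right is at most
\[
C(\Om)\,\sigma\int_\Om gH^2\big(f_1^2+e^{-2\sigma\NN_*}f_0^2\big)\le C(\Om)\,\sigma\int_\Om g\big(|\nabla f_1|^2+e^{-2\sigma\NN_*}|\nabla d|^2\big).
\]
We fix $\sigma=\sigma(\Om)$ so small that the term with $\nabla f_1$ is absorbed. By \eqref{wiener} and \eqref{green-est},
\[
\fint_{\Om(x,\delta)}f_1^2\le C\big(e^{-2\sigma\NN_*}+c_1^2\lambda^2\big).
\]
For small $\delta$, we have $\NN\le1$ on $B(x,\delta)\subset\Om$, and the mean of $f_0^2$ over this ball is at least $\lambda^2/2$. If $\NN_*\ge2$, the left-hand side is therefore at least $(e^{-\sigma}-e^{-2\sigma})^2\lambda^2/2$. Choosing $c_1$ small, we obtain in all cases
\begin{equation}\label{Nstar}
\NN_*\le\sigma^{-1}\ln(1/\lambda)+C_1,\qquad C_1=C_1(\Om,\Lambda).
\end{equation}

\step{Step 3: The chain.} Suppose that a curve in $\Om$ joins $y$ to $y'$, that $|y-y'|<s_\Om$, and that the integral of $H$ along it is less than $\frac12$. We claim that $y$ and $y'$ are linked. Otherwise, by symmetry, $s:=\rho(y)\le|y-y'|$. Then $(y,s)$ is not usable, so $H\ge1/s$ on $\Om(y,s)\setminus B(x,s/4)$. The curve meets all spheres $\partial B(y,t)$ with $0<t<s$. Those that meet $B(x,s/4)$ have radii in an interval of length at most $s/2$. So the integral is at least $\frac12$, a contradiction.

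Let $n=\lceil4(\sigma^{-1}\ln(1/\lambda)+C_1+1)\rceil$. By \eqref{Nstar}, some curve in $\Om\cap\overline{B(x,r_1)}$ leads from $x$ to $\partial B(x,r_1)$ with integral at most $n/4$. Cut it into $n$ arcs with integral at most $\frac14$ each. Consecutive endpoints are linked, and two of them are at distance at least $r_1/n$. So $\rho>r_1/n$ at some endpoint. We take for $r_*$ the scale in $(r_1/(2n),r_1/n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{korn}]
Let $\lambda$ be a scale, $O=\{d>\lambda\}$ and $F=1_O|\ee(\uu)|$. Let $x\in\Om$ be a Lebesgue point of $d$ and $\uu$ such that $d(x)\ge2\lambda$ and $\mathcal M|\nabla d|(x)+\mathcal MF(x)<\infty$. The admissible function $(d-\lambda)^+$ shows that $(x,s)$ is sound for all scales $s\le s_x$, for some $s_x\in(0,s_\Om]$. We apply Lemma~\ref{chain} with $\delta\le2^{-n-1}\min\{s_x,r_*\}$ and choose a chain with the \emph{smallest possible} $L$. Put
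\[
\rho_k=\rho(y_k),\qquad\ell_k=\min\{\rho_k,\rho_{k+1}\}>|y_k-y_{k+1}|,\qquad\Theta=n2^n .
\]
Then $\rho_0\ge s_x$, and $\rho_k<r_*$ for $k<L$.

\step{Step 1: No link is too small.} We claim that, for $0\le k<L$,
\begin{equation}\label{lever}
\ell_k\ge2\delta,\qquad|x-y_k|\le\Theta\ell_k,\qquad|x-y_{k+1}|\le\Theta\ell_k .
\end{equation}
For $i<j$ let $\ell_{ij}=\ell_i+\dots+\ell_{j-1}$. Then $\min\{\rho_i,\rho_j\}\le\ell_{ij}$. For $j=i+1$ this is the definition. For $j>i+1$ it holds because $y_i$ and $y_j$ are not linked, by minimality, while $|y_i-y_j|\le\ell_{ij}$.

Start from $(i,j)=(k,k+1)$. If $\rho_i\le\ell_{ij}$ and $i>0$, decrease $i$ by one. If instead $\rho_j\le\ell_{ij}$ and $j<L$, increase $j$ by one. Each move at most doubles $\ell_{ij}$, because $\ell_{i-1}\le\rho_i$ and $\ell_j\le\rho_j$. When no move is possible, we have $\ell_{ij}\le2^n\ell_k$, and one of two cases occurs. Either $i=0$ and $s_x\le\rho_0\le\ell_{ij}$; then $y_k$ and $y_{k+1}$ lie within distance $\ell_{ij}$ of $x$. Or $j=L$ and $r_*\le\rho_L\le\ell_{ij}$; then the whole chain lies within distance $nr_*\le n\ell_{ij}$ of $x$. Both cases give \eqref{lever}.

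\step{Step 2: A pointwise bound.} We form a sequence of pairs. Start at $(x,s)$ with a scale $s\le\delta$, and double the scale until it is $\ell_0/2$. Move to $(y_1,\ell_0/2)$. Double or halve the scale until it is $\ell_1/2$, move to $(y_2,\ell_1/2)$, and so on. At $y_L$, double the scale until it is $r_*/2$. If $L=0$, only this last stage occurs.

All these pairs are usable, by the definition of $\rho$, the choice of $s_x$ and the bound $\ell_k\ge2\delta$. Consecutive pairs are covered by \eqref{R2}. Each scale occurs at most $n+1$ times, and each pair $(y,s')$ satisfies $|x-y|\le2\Theta s'$ by \eqref{lever}. Summing \eqref{R2}, and using \eqref{R1} with $\boldsymbol b=0$ for the last pair, we get
\begin{align*}
|\RR_{x,s}(x)|&\le Cn\Theta\sum_{\text{scales }s'}(s')^{-2}\int_{\Om(x,C\Theta s')}F+C\Theta r_*^{-3}\|\uu\|_1\\
&\le Cn\Theta^3\int_\Om\frac{F(y)}{|y-x|^2}\dd y+C\Theta r_*^{-3}\|\uu\|_1 .
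\end{align*}
By \eqref{R1} with $\boldsymbol b=\uu(x)$, we have $\RR_{x,s}(x)\to\uu(x)$ as $s\to0$. Since $n\le C_0\ln(1/\lambda)+C$, there is $p_0=p_0(\Om)>0$ such that
\begin{equation}\label{pointwise}
|\uu(x)|\le C\lambda^{-p_0}\Big(\int_{\{d>\lambda\}}\frac{|\ee(\uu)(y)|}{|y-x|^2}\dd y+\|\uu\|_1\Big)\qquad\text{for a.a.\ }x\in\{d\ge2\lambda\}.
\end{equation}

\step{Step 3: Conclusion.} Put $p=p_0+m+1$ and
\[
\Psi(x)=\int_\Om\frac{d(y)^m|\ee(\uu)(y)|}{|y-x|^2}\dd y+\|\uu\|_1 .
\]
Using \eqref{pointwise} on each set $\{2\lambda\le d<4\lambda\}$, we obtain $d^{p-1}|\uu|\le C\Psi$ a.e.\ in $\Om$. The integral in $\Psi$ is a Riesz potential of order one, so $\|\Psi\|_{H^1(\Om)}\le C(\|d^m\ee(\uu)\|_2+\|\uu\|_1)$. By Lemma~\ref{elem}, $d^p\uu\in H^1(\Om)$ and
\[
\|\ee(d^p\uu)\|_2\le\|d^p\ee(\uu)\|_2+C\|\Psi\nabla d\|_2\le\|d^m\ee(\uu)\|_2+C\|\Psi\|_{H^1(\Om)} .
\]
Also $\|d^p\uu\|_2\le C\|\Psi\|_2$. The classical Korn inequality for $d^p\uu$ gives \eqref{korn-ineq}.
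\end{proof}

For $d\in\DL$, let $X(d)$ be the completion of $V$ in the norm $(\|\zz\|_2^2+\|\sqrt{a(d)}\,\ee(\zz)\|_2^2)^{1/2}$. Note that $d^m\le C\sqrt{a(d)}$. So along a Cauchy sequence, $d^p\zz_n$ converges in $V$, and $\ee(\zz_n)$ converges in measure on $\{d>0\}$ to the strain of the $L^2$-limit. Hence $X(d)$ is a Hilbert space contained in $W(d)$, and \eqref{korn-ineq} holds on it. It is stable under multiplication by $C^1(\cOm)$, and $X(d)\subset X(\tilde d)$ whenever $\tilde d\in\DL$ and $\tilde d\le d$. We do not claim that $X(d)=W(d)$.

\begin{lemma}[\textsc{Compactness}]\label{compact}
Let $d_n\in\DL$ converge to $d$ in $L^2(\Om)$. Let $\zz_n\in X(d_n)$ converge weakly to $\zz$ in $L^2(\Om)$, with $\sqrt{a(d_n)}\,\ee(\zz_n)$ bounded in $L^2(\Om)$. Then $\zz\in W(d)$, $d_n^p\zz_n\rightharpoonup d^p\zz$ in $V$, and in $L^2(\Om)$
\[
\sqrt{a(d_n)}\,\zz_n\to\sqrt{a(d)}\,\zz,\qquad1_{\{d>0\}}\sqrt{a(d_n)}\,\ee(\zz_n)\rightharpoonup\sqrt{a(d)}\,\ee(\zz).
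\]
\end{lemma}

\begin{proof}
By Theorem~\ref{korn}, $\boldsymbol y_n=d_n^p\zz_n$ converges to $d^p\zz$ weakly in $V$ and strongly in $L^2(\Om)$. For $\lambda>0$, the sequence $\sqrt{a(d_n)}\max\{d_n,\lambda\}^{-p}\boldsymbol y_n$ converges strongly. It differs from $\sqrt{a(d_n)}\,\zz_n$ by at most $C\sqrt{a(\lambda)}$ in $L^2(\Om)$, which gives the first limit. Next,
\[
d_n^{p+1}\ee(\zz_n)=d_n\ee(\boldsymbol y_n)-p\operatorname{sym}(\boldsymbol y_n\otimes\nabla d_n)\rightharpoonup d^{p+1}\ee(\zz)\qquad\text{in }L^1(\Om).
\]
The function $s^{p+1}/\sqrt{a(s)}$ extends continuously to $[0,1]$. Hence every weak cluster point of $\sqrt{a(d_n)}\,\ee(\zz_n)$ equals $\sqrt{a(d)}\,\ee(\zz)$ on $\{d>0\}$.
\end{proof}

If $d$ were continuous, the next statement would be obvious. Its proof uses that spheres in $\R^3$ are two-dimensional.

\begin{lemma}[\textsc{Locality of the divergence}]\label{local}
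Let $d\in\DL$ and $\lambda>0$. Let $\JJ\in L^r(\Om;\R^3)$, $r>1$, vanish a.e.\ on $\{d>\lambda\}$. Suppose that a finite signed measure $\nu$ on $\cOm$ satisfies $\int\phi\dd\nu=\int_\Om\JJ{\cdot}\nabla\phi$ for all $\phi\in C^1(\cOm)$. Then $|\nu|(\{d^*>\lambda\})=0$.
\end{lemma}

\begin{proof}
Extend $\JJ$ and $\nu$ by zero. Extend $d$ to a neighbourhood of $\cOm$ by reflection across $\Gamma$; then the second bound in \eqref{wiener} persists. By the Besicovitch differentiation theorem, $|\nu|$-a.e.\ $x$ satisfies
\begin{equation}\label{besic}
|\nu(B(x,s))|\ge\tfrac12|\nu|(B(x,s))\ge s^4\qquad\text{for all small }s .
\end{equation}
We show that \eqref{besic} fails whenever $d^*(x)>\lambda$. Put $\Gamma_s=\partial B(x,s)$ and
\[
e(s)=\int_{\Gamma_s}|\nabla d|^2\dd S,\qquad j(s)=\int_{\Gamma_s}|\JJ|^r\dd S .
\]
By \eqref{wiener}, $s^{-1}\int_{B(x,s)}|\nabla d|^2\to0$. So, by the trace and Poincar\'e inequalities, the means of $d$ over $\Gamma_s$ and over $\Om(x,s)$ differ by $o(1)$. Thus the mean over $\Gamma_s$ exceeds $\lambda+\kappa$ for some $\kappa>0$ and all small $s$.

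The function $e(s)/s+j(s)$ is integrable near $0$, whereas $1/(s|\ln s|)$ is not. So for each $\eta>0$, every interval $(0,s_1)$ contains a set of positive measure on which
\[
e(s)\le\eta/|\ln s|\qquad\text{and}\qquad j(s)\le1/s .
\]
Trudinger's inequality on the two-sphere \cite{Mos} states that $\fint_{\Gamma_s}\exp\big(c_*|d-\fint_{\Gamma_s}d|^2/e(s)\big)\dd S\le C$, with absolute constants $c_*,C>0$. Hence, for these $s$, the area of $\Gamma_s\cap\{d\le\lambda\}$ is at most $Cs^{c_*\kappa^2/\eta}$. For a.a.\ $s$ we have $|\nu(B(x,s))|\le\int_{\Gamma_s}|\JJ|\dd S$. H\"older's inequality now gives
\[
|\nu(B(x,s))|\le Cs^{-1/r}s^{(1-1/r)c_*\kappa^2/\eta}
\]
along a sequence $s\to0$. For small $\eta$ this contradicts \eqref{besic}.
\end{proof}

\section{Time discretisation and the proof of existence of weak solutions}\label{sec:proof}

The proof of Theorem~\ref{main} has three parts:
\begin{itemize}\itemsep0pt
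\item A fractional-step scheme, modelled on that of \cite{RT}, is solved directly in the degenerate spaces $X(d)$. It produces semistable damage profiles, to which Section~\ref{sec:korn} applies.
\item The elastic strains converge strongly. On the surviving set this follows from a local energy identity and Lemma~\ref{local}. On the destroyed set it follows from semistability.
\item Since damage does not heal, the acceleration is bounded in $L^2(Q)$. This transfers strong convergence from the strain to its rate, and so to the heat source.
\end{itemize}

\begin{lemma}[\textsc{Consequences of semistability}]\label{semilemma}
If $d$ is semistable for $(\EE,\chi)$ and $\chi\in K$ a.e., then $d\in\DL$ and
\begin{equation}\label{low}
\int_{\{d\le\lambda\}}a(d)|\EE|^2+|\nabla d|^2\dd x\le C\lambda\qquad\text{for all }\lambda>0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\tilde d=(d-s\phi)^+$ in \eqref{semi}, with $s>0$ and $0\le\phi\in H^1(\Om)$. As $a(\tilde d)\le a(d)$, we get $\frac12\|\nabla d\|_2^2\le\frac12\|\nabla(d-s\phi)\|_2^2+s\Lambda\|\phi\|_1$. Letting $s\to0$ gives $d\in\DL$. The choice $\tilde d=(d-\lambda)^+$ gives \eqref{low}, because $a(0)=0$.
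\end{proof}

Let $T/\tau\in\mathbb N$ and $\Dk z=(z^k-z^{k-1})/\tau$. We write $\ff^k,h_{\rm s}^k,q_{\rm s}^k$ for the means over $((k-1)\tau,k\tau)$. A superscript on $b,\gamma,\zeta,\mathbf M,\mathbf K,\mathfrak g$ indicates the time level at which the state is evaluated. We start from the initial data, put $d^{-1}=d_0$, and for $k\ge1$ perform five steps.

\medskip\noindent Step 1. Find $\chi^k\in H^1(\Om;K)$ such that
\begin{equation}\label{d-chi}
\partial\zeta^{k-1}(\Dk\chi)+\partial\Phi(\chi^k)\ni\mathfrak g^{k-1}.
\end{equation}
Step 2. Find $\uu^k\in X(d^{k-1})$ such that, with $\vv^k=\Dk\uu$ and $\EE^k=\ee(\uu^k)-\bE\chi^k$,
\begin{equation}\label{d-u}
\int_\Om\varrho\Dk\vv{\cdot}\zz+a(d^{k-1})\big(\bC\EE^k+\bD\ee(\vv^k)\big){:}\ee(\zz)\dd x=\int_\Om\ff^k{\cdot}\zz\dd x\qquad\forall\zz\in X(d^{k-1}).
\end{equation}
Step 3. Let $d^k$ minimize $\GG(\EE^k,\chi^k,\cdot)$ over $\{d\in H^1(\Om):0\le d\le d^{k-1}\}$.

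\medskip\noindent Step 4. Find $c^k$ such that $\mu^k=\partial_c\pC(\chi^k,c^k)\in H^1(\Om)$ and
\begin{equation}\label{d-c}
\int_\Om z\,\Dk c+\mathbf M^{k-1}\nabla\mu^k{\cdot}\nabla z\dd x=\int_\Gamma h_{\rm s}^kz\dd S\qquad\forall z\in H^1(\Om).
\end{equation}
Step 5. Find $\theta^k\in H^1(\Om)$ such that, with $w^k=\eT(\chi^k,\theta^k)$ and for all $z\in H^1(\Om)$,
\begin{multline}\label{d-th}
\int_\Om z\,\Dk w+\mathbf K^{k-1}\nabla\theta^k{\cdot}\nabla z\dd x\\
=\int_\Om\big(\min\{\xi^k,1/\tau\}-\alpha(\chi^k)\Dk d+\beta(\chi^k,\theta^k){\cdot}\Dk\chi\big)z\dd x+\int_\Gamma q_{\rm s}^kz\dd S .
\end{multline}
Here $\xi^k=a(d^{k-1})\bD\ee(\vv^k){:}\ee(\vv^k)+b^{k-1}|\Dk\chi|^2+\gamma^{k-1}|\Dk\chi|+\mathbf M^{k-1}\nabla\mu^k{\cdot}\nabla\mu^k$.

\begin{lemma}[\textsc{Solvability of the scheme}]
The scheme has a solution. It satisfies $\theta^k\ge0$, and $d^k\in\DL$ is semistable for $(\EE^k,\chi^k)$.
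\end{lemma}

\begin{proof}
We argue by induction on $k$. Step~1 is a coercive convex minimization in $L^2(\Om)$; the sum rule applies because the dissipation functional is continuous there. Step~2 is solved by the Lax--Milgram theorem, since $\uu^{k-1}\in X(d^{k-2})\subset X(d^{k-1})$. Step~3 is solved by the direct method, the elastic term being dominated by $Ca(d^{k-1})|\EE^k|^2\in L^1(\Om)$. The minimizer is semistable, so it lies in $\DL$ by Lemma~\ref{semilemma}.

Written for $\mu^k$ with the Legendre transform of $\pC(\chi^k,\cdot)$, Step~4 is a coercive convex minimization on $H^1(\Om)$. For Step~5, put $\eT=\theta$ and $\beta=0$ when $\theta<0$. Then \eqref{d-th} is the Euler--Lagrange equation of a coercive, weakly lower semicontinuous functional on $H^1(\Om)$. The test by $\min\{\theta^k,0\}$ shows that $\theta^k\ge0$.
\end{proof}

On $((k-1)\tau,k\tau]$ we write $\overline z_\tau=z^k$ and $\underline z_\tau=z^{k-1}$, with $\overline z_\tau(0)=z^0$. The piecewise affine interpolant is $z_\tau$; thus $\dot\uu_\tau=\overline\vv_\tau$. We abbreviate
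\[
\XX_\tau=\sqrt{a(\overline d_\tau)}\,\overline\EE_\tau,\qquad\XX'_\tau=\sqrt{a(\underline d_\tau)}\,\overline\EE_\tau,\qquad\YY_\tau=\sqrt{a(\underline d_\tau)}\,\ee(\overline\vv_\tau).
\]
The stress in \eqref{d-u} is then $\St_\tau=\sqrt{a(\underline d_\tau)}\,(\bC\XX'_\tau+\bD\YY_\tau)$.

\begin{lemma}[\textsc{Energy estimates}]\label{first}
Uniformly for small $\tau$:
\begin{itemize}\itemsep0pt
\item $\overline\vv_\tau,\ \XX_\tau,\ \XX'_\tau,\ \nabla\overline\chi_\tau,\ \overline c_\tau$ are bounded in $L^\infty(I;L^2(\Om))$, and $\YY_\tau,\ \dot\chi_\tau$ in $L^2(Q)$;
\item $\overline\mu_\tau,\ \overline c_\tau$ are bounded in $L^2(I;H^1(\Om))$, and $\dot c_\tau$ in $L^2(I;H^1(\Om)^*)$;
\item $\overline\theta_\tau,\ \overline w_\tau$ are bounded in $L^\infty(I;L^1(\Om))\cap L^r(I;W^{1,r}(\Om))$ for $1\le r<5/4$, and $\dot w_\tau$ in $L^1(I;W^{1,6}(\Om)^*)$.
\end{itemize}
\end{lemma}

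\begin{proof}
Put $P^k=\int_\Om\frac\varrho2|\vv^k|^2+\frac12a(d^{k-1})\bC\EE^k{:}\EE^k\dd x$ and $C^k=\int_\Om\pC(\chi^k,c^k)\dd x$. Test \eqref{d-chi}, \eqref{d-u} and \eqref{d-c} by $\Dk\chi$, $\vv^k$ and $\mu^k$. Convexity, the inequality $a(d^{k-1})\le a(d^{k-2})$, and the trace and Young inequalities give, for some $\epsilon_1>0$,
\begin{align*}
\Dk\Phi(\chi)+\epsilon_1\|\Dk\chi\|_2^2&\le C\big(1+P^{k-1}+\|c^{k-1}\|_2^2\big),\\
\Dk P+\epsilon_1\big\|\sqrt{a(d^{k-1})}\,\ee(\vv^k)\big\|_2^2&\le C\big(\|\ff^k\|_2^2+P^k+\|\Dk\chi\|_2^2\big),\\
\Dk C+\epsilon_1\|\nabla\mu^k\|_2^2&\le C\big(1+\|h_{\rm s}^k\|_{L^2(\Gamma)}^2+\|c^k\|_2^2+\|c^{k-1}\|_2^2+\|\Dk\chi\|_2^2\big).
\end{align*}
We add a large multiple of the first line to the other two. Since $\pC\ge\epsilon c^2/4-C$ on $K\times\R$, the discrete Gronwall inequality gives the first group of bounds and the bound on $\overline\mu_\tau$. The bounds on $\nabla\overline c_\tau$ and $\dot c_\tau$ follow from $\nabla\mu^k=\partial_{cc}^2\pC\nabla c^k+\partial^2_{c\chi}\pC\nabla\chi^k$ and from \eqref{d-c}.

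As $\int_Q|\dot d_\tau|\le|\Om|$, the sources in \eqref{d-th} are bounded in $L^1$. The test by $1$ gives the bound in $L^\infty(I;L^1(\Om))$. By \eqref{ass-th}, $\mathbf K^{k-1}\nabla\theta^k{\cdot}\nabla w^k\ge\epsilon_1|\nabla\theta^k|^2-C|\nabla\chi^k|^2$. So the test by $1-(1+w^k)^{-\eta}$ bounds $\int_Q|\nabla\overline\theta_\tau|^2(1+\overline\theta_\tau)^{-1-\eta}$ for each $\eta>0$. The interpolation argument of Boccardo and Gallou\"et \cite{BG} then bounds $\nabla\overline\theta_\tau$, and hence $\nabla\overline w_\tau$, in $L^r(Q)$ for $r<5/4$. The bound on $\dot w_\tau$ follows from \eqref{d-th}.
\end{proof}

\begin{lemma}[\textsc{Estimate of the acceleration}]\label{further}
The functions $\dot\vv_\tau$ are bounded in $L^2(Q)$, and $\YY_\tau$ is bounded in $L^\infty(I;L^2(\Om))$.
\end{lemma}

\begin{proof}
Put $\HH^k=\ee(\vv^k)+\bD^{-1}\bC\EE^k$, so that the stress in \eqref{d-u} is $a(d^{k-1})\bD\HH^k$. We test by $\Dk\vv\in X(d^{k-1})$, whose strain is $\Dk\HH-\bD^{-1}\bC\Dk\EE$. Using $a(d^{k-1})\le a(d^{k-2})$ again, we get
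\begin{multline*}
\frac\varrho2\|\Dk\vv\|_2^2+\frac1{2\tau}\int_\Om a(d^{k-1})\bD\HH^k{:}\HH^k-a(d^{k-2})\bD\HH^{k-1}{:}\HH^{k-1}\dd x\\
\le C\|\ff^k\|_2^2+C\int_\Om a(d^{k-1})\big(|\HH^k|^2+|\Dk\EE|^2\big)\dd x .
\end{multline*}
Multiply by $\tau$ and sum over $k$. The right-hand side is bounded by Lemma~\ref{first}, and $\HH^0\in L^2(\Om)$.
\end{proof}

\begin{proposition}[\textsc{Passage to the limit}]
Along a subsequence $\tau\to0$, the discrete solutions converge to a weak solution with the properties stated in Theorem~\ref{main}. With $\XX=\sqrt{a(d)}\,\EE$ and $\YY=\sqrt{a(d)}\,\ee(\dot\uu)$,
\begin{equation}\label{strong}
\XX_\tau(t)\to\XX(t)\ \text{ in }L^2(\Om)\text{ for all }t\in I,\qquad\YY_\tau\to\YY\ \text{ and }\ \St_\tau\to\St\ \text{ in }L^2(Q).
\end{equation}
\end{proposition}

\begin{proof}
We proceed in ten steps.

\step{Step 1: Choice of a subsequence.} By the estimates, the Arzel\`a--Ascoli theorem and the Aubin--Lions theorem in the form \cite[Cor.~7.9]{Rou13}, we may assume:
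\begin{itemize}\itemsep0pt
\item $\vv_\tau\rightharpoonup\vv$ and $\chi_\tau\rightharpoonup\chi$ in $H^1(I;L^2(\Om))$, and $\chi_\tau\to\chi$ in $C(I;L^2(\Om))$;
\item $\overline c_\tau,\underline c_\tau\to c$ in $L^2(Q)$, $c_\tau(T)\rightharpoonup c(T)$ in $L^2(\Om)$, and $\overline\mu_\tau\rightharpoonup\mu$ in $L^2(I;H^1(\Om))$;
\item $\overline w_\tau\to w$ and $\overline\theta_\tau,\underline\theta_\tau\to\theta$ in $L^1(Q)$, and $\nabla\overline\theta_\tau\rightharpoonup\nabla\theta$ in $L^r(Q)$ for $r<5/4$.
\end{itemize}
The relations \eqref{constit} hold, and the coefficients $b,\gamma,\mathbf M,\mathbf K,\beta$ will converge boundedly in measure once $d$ does. With $\uu=\uu_0+\int_0^t\vv\dd s$, we have $\overline\uu_\tau(t)\rightharpoonup\uu(t)$ and $\overline\vv_\tau(t)\rightharpoonup\vv(t)$ in $L^2(\Om)$ for every $t$.

By Helly's theorem, $\overline d_\tau(t)\rightharpoonup d(t)$ in $H^1(\Om)$ for every $t$, where $d:I\to\DL$ is nonincreasing. Call $t\in(0,T)$ \emph{regular} if $d:I\to L^2(\Om)$ is continuous at $t$. All but countably many times are regular, and at those, $\underline d_\tau(t)\to d(t)$ in $L^2(\Om)$ by monotonicity.

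Lemma~\ref{compact} with $d_n=\overline d_\tau(t)$ shows that $\uu(t),\vv(t)\in W(d(t))$ for all $t$, with the uniform bounds of Definition~\ref{def}, and that $1_{\{d(t)>0\}}\XX_\tau(t)\rightharpoonup\XX(t)$. With $d_n=\underline d_\tau(t)$ it gives, at regular times and in $L^2(\Om)$,
\begin{equation}\label{weakconv}
1_{\{d>0\}}\XX'_\tau\rightharpoonup\XX,\qquad1_{\{d>0\}}\YY_\tau\rightharpoonup\YY,\qquad\sqrt{a(\underline d_\tau)}\,\overline\vv_\tau\to\sqrt{a(d)}\,\vv .
\end{equation}
All these quantities are bounded in $L^\infty(I;L^2(\Om))$, so the limits can be integrated in time. In particular $\St_\tau\rightharpoonup\St$ in $L^2(Q)$, and \eqref{w-u} follows from \eqref{d-u}.

\step{Step 2: The strain as the integral of its rate.} For $s\le t$ put
\[
\pi_\tau(t,s)=\big(a(\overline d_\tau(t))/a(\underline d_\tau(s))\big)^{1/2},\qquad\pi(t,s)=\big(a(d(t))/a(d(s))\big)^{1/2},
\]
with $0/0=0$. These functions take values in $[0,1]$. For regular $s$, we have $\pi_\tau(t,s)\to\pi(t,s)$ in measure on $\{d(s)>0\}$. Up to an error $O(\tau)$ in $L^2(\Om)$,
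\[
\XX_\tau(t)=\sqrt{a(\overline d_\tau(t))}\,\big(\ee(\uu_0)-\bE\overline\chi_\tau(t)\big)+\int_0^t\pi_\tau(t,s)\YY_\tau(s)\dd s .
\]
Taking weak limits on $\{d(t)>0\}$ gives
\begin{equation}\label{history}
\XX(t)=\sqrt{a(d(t))}\,\big(\ee(\uu_0)-\bE\chi(t)\big)+\int_0^t\pi(t,s)\YY(s)\dd s ;
\end{equation}
on $\{d(t)=0\}$ both sides vanish. We subtract the two formulas and use $(\pi_\tau-\pi)\YY\to0$. This gives the pointwise bound
\begin{equation}\label{strain-rate}
|\XX_\tau(t)-\XX(t)|\le\int_0^t|\YY_\tau-\YY|\dd s+o_\tau(t),
\end{equation}
where $\|o_\tau(t)\|_2$ is uniformly bounded and tends to zero for each $t$. At regular times, the same holds for $\XX'_\tau(t)$.

\step{Step 3: A local energy identity.} The functions
\[
\mathfrak v_{\tau,t}=\int_0^t\bD(\YY_\tau-\YY){:}(\YY_\tau-\YY)\dd s\in L^1(\Om)
\]
are uniformly Lipschitz in $t$. Passing to a further subsequence, they converge weakly* for every $t$ to measures $\mathfrak v_t\ge0$ on $\cOm$, which are Lipschitz in $t$ for the total variation norm. Define
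\begin{gather*}
\mathfrak h_t=\frac\varrho2\big(|\vv(t)|^2-|\vv_0|^2\big)+\int_0^t\St{:}\ee(\vv)-\ff{\cdot}\vv\dd s\in L^1(\Om),\qquad\JJ_t=\int_0^t\St\vv\dd s,\\
\mathfrak m_{\tau,t}=\frac\varrho2|\overline\vv_\tau(t)-\vv(t)|^2+\mathfrak v_{\tau,t}+\int_0^t\bC(\XX'_\tau-\XX){:}(\YY_\tau-\YY)\dd s .
\end{gather*}
Test \eqref{d-u} by $\phi\vv^k$ with $\phi\in C^1(\cOm)$. By Lemma~\ref{further}, $\sum_k\|\vv^k-\vv^{k-1}\|_2^2\le C\tau$. Hence
\[
\int_\Om\frac\varrho2\phi\big(|\overline\vv_\tau(t)|^2-|\vv_0|^2\big)\dd x+\int_0^t\!\!\int_\Om\phi\big((\bC\XX'_\tau+\bD\YY_\tau){:}\YY_\tau-\overline\ff_\tau{\cdot}\overline\vv_\tau\big)+\St_\tau\overline\vv_\tau{\cdot}\nabla\phi\dd x\dd s\to0 .
\]
We expand the products in $\mathfrak m_{\tau,t}$. The mixed terms and the flux $\St_\tau\overline\vv_\tau$ converge by \eqref{weakconv}, because $\XX$, $\YY$ and $\sqrt{a(d)}\,\vv$ vanish on $\{d=0\}$. As $\mathfrak m_{\tau,t}$ is bounded in $L^1(\Om)$, it therefore converges weakly* to a signed measure $\mathfrak m_t$ with
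\begin{equation}\label{mt}
\int_\cOm\phi\dd\mathfrak m_t=-\int_\Om\phi\,\mathfrak h_t+\JJ_t{\cdot}\nabla\phi\dd x\qquad\forall\phi\in C^1(\cOm).
\end{equation}
Young's inequality and \eqref{strain-rate} give $\mathfrak m_{\tau,t}\ge\frac12\mathfrak v_{\tau,t}-C\int_0^t\mathfrak v_{\tau,s}\dd s$, up to an error tending to zero in $L^1(\Om)$. So, as measures,
\begin{equation}\label{gronwall}
\mathfrak v_t\le2\mathfrak m_t+C\int_0^t\mathfrak v_s\dd s .
\end{equation}

\step{Step 4: No defect on the surviving set.} Let $\Om_t=\{x\in\cOm:d(t)^*(x)>0\}$. We claim that
\begin{equation}\label{nodefect}
|\mathfrak m_t|(\Om_t)=0\qquad\text{and}\qquad\mathfrak v_t(\Om_t)=0\qquad\text{for all }t\in I .
\end{equation}
By \eqref{ass-a},
\[
|\St\vv|\le C(|\XX|+|\YY|)\,|d^p\vv|^{1/(2p)}\,|\vv|^{1-1/(2p)} .
\]
Here $d^p\vv\in L^\infty(I;L^6(\Om))$, while $\XX,\YY,\vv\in L^\infty(I;L^2(\Om))$. Thus $\JJ_t\in L^r(\Om)$ with $1/r=1-1/(6p)<1$.

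Fix $t$ and $\lambda>0$, and put $\omega=\min\{1,(d(t)/\lambda-1)^+\}$. For $s\le t$ we have $d(s)\ge d(t)$, so
\[
\omega\vv(s)=\omega\max\{d(s),\lambda\}^{-p}\,d(s)^p\vv(s).
\]
By Lemma~\ref{elem}, $\omega\vv(s)$ is bounded in $V$ and $\vv(s)\otimes\nabla\omega$ is bounded in $L^2(\Om)$, uniformly in $s$. We may therefore test \eqref{w-u} at time $s$ by $\phi\omega\vv(s)$ and integrate over $(0,t)$. Since $\omega$ does not depend on $s$, this gives
\[
\int_\Om\phi\big(\omega\mathfrak h_t+\JJ_t{\cdot}\nabla\omega\big)+\omega\JJ_t{\cdot}\nabla\phi\dd x=0,\qquad\text{with }\JJ_t{\cdot}\nabla\omega\in L^1(\Om).
\]
Adding this to \eqref{mt}, we see that the measure $\nu=\mathfrak m_t+\big((1-\omega)\mathfrak h_t-\JJ_t{\cdot}\nabla\omega\big)\dd x$ satisfies
\[
\int_\cOm\phi\dd\nu=\int_\Om(\omega-1)\JJ_t{\cdot}\nabla\phi\dd x .
\]
Both $(\omega-1)\JJ_t$ and the density of $\nu-\mathfrak m_t$ vanish a.e.\ on $\{d(t)>2\lambda\}$. Lemma~\ref{local} yields $|\mathfrak m_t|(\{d(t)^*>2\lambda\})=0$, and $\lambda\to0$ gives the first claim. For $s\le t$ we have $\Om_t\subset\Om_s$. So \eqref{gronwall} gives $\mathfrak v_s(\Om_t)\le C\int_0^s\mathfrak v_{s'}(\Om_t)\dd s'$, and Gronwall's inequality gives the second claim.

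\step{Step 5: Strong convergence of the strain.} Fix $t\in I$, and let $\mathfrak e$ be a weak* cluster point of $|\XX_\tau(t)-\XX(t)|^2$ among measures on $\cOm$. By \eqref{strain-rate}, $\mathfrak e\le C\mathfrak v_t$, so $\mathfrak e(\Om_t)=0$.

Let $Z\subset\cOm\setminus\Om_t$ be compact and $\lambda>0$. Around each $x\in Z$ there are arbitrarily small balls on which $d(t)$ has arbitrarily small mean. We apply \eqref{moser} to $\overline d_\tau(t)$ on such balls and extract a finite subcover. This yields a relatively open set $U\subset\cOm$ containing $Z$ on which $\overline d_\tau(t)\le\lambda$ a.e., for all small $\tau$. By \eqref{low}, $\int_U|\XX_\tau(t)|^2\dd x\le C\lambda$. The same bound holds for $\XX(t)$ by lower semicontinuity. Hence $\mathfrak e(Z)\le\mathfrak e(U)\le C\lambda$. So $\mathfrak e=0$, which proves the first limit in \eqref{strong}.

Now let $t$ be regular and $s<t$. Multiplying $\XX_\tau(s)$ by $(a(\underline d_\tau(t))/a(\overline d_\tau(s)))^{1/2}$, which is at most $1$ for small $\tau$, we obtain
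\begin{equation}\label{twotime}
\sqrt{a(\underline d_\tau(t))}\,\ee(\overline\uu_\tau(s))\to\sqrt{a(d(t))}\,\ee(\uu(s))\qquad\text{in }L^2(\Om).
\end{equation}
By Lemma~\ref{further} and \eqref{history}, replacing $s$ by $t$ changes both sides by at most $C(t-s+\tau)$. So \eqref{twotime} holds for $s=t$ too, and $\XX'_\tau\to\XX$ in $L^2(Q)$.

\step{Step 6: Strong convergence of the strain rate.} For $\tau<h<t$, put $\zz_\tau(t)=(\overline\uu_\tau(t)-\overline\uu_\tau(t-h))/h$, which belongs to $X(\underline d_\tau(t))$. By Lemma~\ref{further}, $\|\overline\vv_\tau(t)-\zz_\tau(t)\|_2\le C(\sqrt h+\tau/h)$, and $\overline\ff_\tau-\varrho\dot\vv_\tau$ is bounded in $L^2(Q)$. We test \eqref{d-u} by $\overline\vv_\tau-\zz_\tau$ on $(h,T)$, and use the uniform bounds on $(0,h)$. This gives
\[
\int_Q(\bC\XX'_\tau+\bD\YY_\tau){:}\YY_\tau\dd x\dd t\le\int_h^T\!\!\int_\Om(\bC\XX'_\tau+\bD\YY_\tau){:}\sqrt{a(\underline d_\tau)}\,\ee(\zz_\tau)\dd x\dd t+C\big(\sqrt h+\tau/h\big).
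\]
By \eqref{twotime} and \eqref{history}, $\sqrt{a(\underline d_\tau)}\,\ee(\zz_\tau)$ converges strongly in $L^2((h,T)\times\Om)$ to
\[
\YY^h(t)=\frac1h\int_{t-h}^t\pi(t,s)\YY(s)\dd s ,
\]
which vanishes on $\{d=0\}$. Moreover,
\[
|\YY^h(t)-\YY(t)|\le\frac1h\int_{t-h}^t|\YY(s)-\YY(t)|\dd s+\big(1-\pi(t,t-h)\big)|\YY(t)| .
\]
The right-hand side tends to zero in $L^2$ as $h\to0$, because almost every $t$ is regular. Letting first $\tau\to0$ and then $h\to0$, we obtain $\limsup\int_Q\bD\YY_\tau{:}\YY_\tau\le\int_Q\bD\YY{:}\YY$. Since $\int_Q\bD\YY_\tau{:}\YY\to\int_Q\bD\YY{:}\YY$ by \eqref{weakconv}, this completes the proof of \eqref{strong}.

It follows that $\mathfrak m_t$ is the weak* limit of $\frac\varrho2|\overline\vv_\tau(t)-\vv(t)|^2$. So it is nonnegative, and by \eqref{nodefect} it is concentrated on $\{d(t)^*=0\}$. Taking $\phi=1$ in \eqref{mt} gives
\begin{equation}\label{kinetic}
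\int_\Om\frac\varrho2|\vv(t)|^2\dd x+\mathfrak m_t(\cOm)+\int_0^t\!\!\int_\Om\St{:}\ee(\vv)\dd x\dd s=\int_\Om\frac\varrho2|\vv_0|^2\dd x+\int_0^t\!\!\int_\Om\ff{\cdot}\vv\dd x\dd s .
\end{equation}

\step{Step 7: The damage flow rule.} Let $\tilde d\in H^1(\Om)$ with $0\le\tilde d\le d(t)$. We use $\tilde d_\tau=\min\{\tilde d,\overline d_\tau(t)\}$ in the discrete semistability. The elastic terms converge by Step~5, and the terms of order zero converge as well. For the gradients,
\[
|\nabla\overline d_\tau(t)|^2-|\nabla\tilde d_\tau|^2=|\nabla\max\{\tilde d,\overline d_\tau(t)\}|^2-|\nabla\tilde d|^2,
\]
and the maximum converges weakly to $d(t)$ in $H^1(\Om)$. Lower semicontinuity shows that $d(t)$ is semistable.

Comparing $d^k$ with $d^{k-1}$ and using convexity in $\EE$, we have
\[
\GG(\EE^k,\chi^k,d^k)\le\GG(\EE^{k-1},\chi^{k-1},d^{k-1})+\tau\int_\Om a(d^{k-1})\bC\EE^k{:}\Dk\EE-d^{k-1}\Dk\alpha(\chi)\dd x .
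\]
The difference quotients $\Dk\alpha(\chi)$ converge weakly in $L^2(Q)$ to $\alpha'(\chi){\cdot}\dot\chi$. Summing over $k$ and using Steps~5 and~6 gives the inequality ``$\le$'' in \eqref{w-d}.

For the opposite inequality, let $t_1<t_2$, and test the semistability at $t_1$ by $d(t_2)$. By \eqref{history}, $\sqrt{a(d(t_2))}\,\EE$ belongs to $H^1(0,t_2;L^2(\Om))$, so
\[
\GG(t_2)-\GG(t_1)\ge\int_{t_1}^{t_2}\!\!\int_\Om a(d(t_2))\bC\EE{:}\big(\ee(\vv)-\bE\dot\chi\big)-d(t_2)\,\alpha'(\chi){\cdot}\dot\chi\dd x\dd s .
\]
We sum this over a partition of $[0,t]$ and let the mesh tend to zero. The integrands are dominated by $C|\XX|(|\YY|+|\dot\chi|)+C|\dot\chi|$, and they converge in measure since almost every time is regular. This proves \eqref{w-d}.

\step{Step 8: The phase field and the diffusion.} The right-hand sides of \eqref{d-chi} converge to $\mathfrak g$ in $L^2(Q)$. Write them as $\sigma_\tau+\eta_\tau$, with $\sigma_\tau\in\partial\underline\zeta_\tau(\dot\chi_\tau)$ and $\eta_\tau\in\partial\Phi(\overline\chi_\tau)$. Both terms are bounded in $L^2(Q)$. Along a subsequence, $\eta_\tau\rightharpoonup\eta\in\partial\Phi(\chi)$. The chain rule for convex functionals \cite[Lemme~3.3]{Bre} and lower semicontinuity give
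\[
\int_Q\eta{\cdot}\dot\chi=\Phi(\chi(T))-\Phi(\chi_0)\le\liminf\int_Q\eta_\tau{\cdot}\dot\chi_\tau .
\]
Hence $\limsup\int_Q\sigma_\tau{\cdot}(\dot\chi_\tau-\dot\chi)\le0$. The functions $\hat\sigma_\tau=\underline b_\tau\dot\chi+\underline\gamma_\tau\dot\chi/|\dot\chi|$, with $0/0=0$, belong to $\partial\underline\zeta_\tau(\dot\chi)$ and converge strongly in $L^2(Q)$. Since $\epsilon|\dot\chi_\tau-\dot\chi|^2\le(\sigma_\tau-\hat\sigma_\tau){\cdot}(\dot\chi_\tau-\dot\chi)$, we get $\dot\chi_\tau\to\dot\chi$ in $L^2(Q)$. This gives \eqref{w-chi}.

Equation \eqref{w-c} follows directly from Step~1. The function $\pC+C|\chi|^2$ is convex for large $C$. Applying its subgradient inequality to forward and backward differences in time gives the chain rule
\begin{equation}\label{chain-c}
\frac{\rm d}{{\rm d}t}\int_\Om\pC(\chi,c)\dd x=\langle\dot c,\mu\rangle+\int_\Om\partial_\chi\pC(\chi,c){\cdot}\dot\chi\dd x .
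\end{equation}
Testing \eqref{d-c} by $\mu^k$ gives
\begin{multline*}
\int_Q\underline{\mathbf M}_\tau\nabla\overline\mu_\tau{\cdot}\nabla\overline\mu_\tau\le\int_\Om\pC(\chi_0,c_0)-\pC(\chi_\tau(T),c_\tau(T))\dd x\\
+\int_\Sigma h_{\rm s}\overline\mu_\tau+\int_Q\partial_\chi\pC(\underline\chi_\tau,\underline c_\tau){\cdot}\dot\chi_\tau+C\tau .
\end{multline*}
By lower semicontinuity, \eqref{chain-c} and \eqref{w-c}, the upper limit of the right-hand side is at most $\int_Q\mathbf M\nabla\mu{\cdot}\nabla\mu$. Hence $\nabla\overline\mu_\tau\to\nabla\mu$ in $L^2(Q)$.

\step{Step 9: The heat equation and the total energy.} By Steps~6 and~8, $\overline\xi_\tau\to\xi$ in $L^1(Q)$, and so $\min\{\overline\xi_\tau,1/\tau\}\to\xi$ in $L^1(Q)$. In \eqref{d-th} we write $\alpha(\chi^k)\Dk d=\Dk(\alpha(\chi)d)-d^{k-1}\Dk\alpha(\chi)$, integrate by parts in time, and pass to the limit. This gives \eqref{w-th}.

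Test functions that depend only on time turn \eqref{w-th} into a balance for $\int_\Om w+\alpha(\chi)d\dd x$, valid for a.a.\ $t$. We add \eqref{kinetic}, \eqref{w-d}, the inclusion \eqref{w-chi} tested by $\dot\chi$, and \eqref{w-c} tested by $\mu$. With the two chain rules of Step~8, the sum is \eqref{total}.

\step{Step 10: Bounded displacements.} Let $d$ be semistable, and let $\zz\in W(d)$ be bounded. We claim that $\zz\in X(d)$. With $\omega_\lambda=\min\{1,(d/\lambda-1)^+\}$, we have $\omega_\lambda\zz\in V$. By \eqref{ass-a} and \eqref{low},
\[
\int_\Om a(d)|\nabla\omega_\lambda|^2\dd x\le\frac C\lambda\int_{\{d\le2\lambda\}}|\nabla d|^2\dd x\le C .
\]
So $\omega_\lambda\zz$ is bounded in $X(d)$, and its $L^2$-limit $1_{\{d>0\}}\zz$ belongs to $X(d)$. Applied to $\tilde\zz\in C_{\rm c}^\infty(\Om;\R^3)$, this shows that $1_{\{d=0\}}\tilde\zz\in X(d)$. The norm of such a function in $X(d)$ is its $L^2$-norm. By density, $1_{\{d=0\}}\zz\in X(d)$, and the claim follows.

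Suppose that $\uu(s)$ is bounded for a.a.\ $s<t$. For two such times $s'<s$, the quotient $(\uu(s)-\uu(s'))/(s-s')$ belongs to $X(d(s))$, and it is bounded there by \eqref{history}. Letting $s'\uparrow s$ gives $\vv(s)\in X(d(s))$ for a.a.\ $s<t$. By density, \eqref{w-u} holds for all test functions in $X(d(s))$. Testing it by $\vv(s)$ and comparing with \eqref{kinetic}, we get $\mathfrak m_t=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}[\textsl{Detached fragments move freely}]
By Step~10, \eqref{w-u} holds for every bounded $\zz\in W(d(t))$, and such fields may jump across the destroyed set. In particular, let $P\subset\Om$ be a fragment, in the sense that $d(t)^p1_P$ belongs to $H^1(\Om)$ and vanishes on $\Gamma_{\rm D}$. Then $\zz=1_P\RR$ is admissible for every rigid motion $\RR$. So, for a.a.\ $t$, the linear and angular momentum of every such fragment change only through $\ff$.
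\end{remark}

\begin{remark}[\textsl{The remaining kinetic term}]
The measure $\mathfrak m_t$ enters none of the five evolution laws. It would vanish if we knew that $\dot\uu(t)\in X(d(t))$. For a scalar displacement one could reduce this to the bounded case by truncation, but truncation does not preserve bounds on the symmetric gradient. We do not know whether $\mathfrak m_t$ can be nonzero in three-dimensional elasticity.
\end{remark}

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{Agm} S.~Agmon. \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton Univ. Press, 1982.

\bibitem{AS} G.~Akagi and G.~Schimperna. Local well-posedness for Fr\'emond's model of complete damage in elastic solids. arXiv:2006.14240.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.}, 87:149--169, 1989.

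\bibitem{BSS} E.~Bonetti, G.~Schimperna, and A.~Segatti. On a doubly nonlinear model for the evolution of damaging in viscoelastic materials. \emph{J. Differential Equations}, 218:91--116, 2005.

\bibitem{BMR} G.~Bouchitt\'e, A.~Mielke, and T.~Roub\'\i\v cek. A complete-damage problem at small strains. \emph{Z. Angew. Math. Phys.}, 60:205--236, 2009.

\bibitem{Bre} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, and L.~Scardia. Korn and Poincar\'e--Korn inequalities for functions with a small jump set. \emph{Math. Ann.}, 383:1179--1216, 2022.

\bibitem{CCF} A.~Chambolle, S.~Conti, and G.~Francfort. Korn--Poincar\'e inequalities for functions with a small jump set. \emph{Indiana Univ. Math. J.}, 65:1373--1399, 2016.

\bibitem{Fri} M.~Friedrich. A piecewise Korn inequality in SBD and applications to embedding and density results. arXiv:1604.08416.

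\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2nd edition, 1983.

\bibitem{GS} P.~Gyrya and L.~Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. \emph{Ast\'erisque}, 336, 2011.

\bibitem{Haj} P.~Haj\l asz. Pointwise Hardy inequalities. \emph{Proc. Amer. Math. Soc.}, 127:417--423, 1999.

\bibitem{HK} C.~Heinemann and C.~Kraus. Complete damage in linear elastic materials: modeling, weak formulation and existence results. \emph{Calc. Var. Partial Differential Equations}, 54:217--250, 2015.

\bibitem{LOS} C.~J. Larsen, C.~Ortner, and E.~S\"uli. Existence of solutions to a regularized model of dynamic fracture. \emph{Math. Models Methods Appl. Sci.}, 20:1021--1048, 2010.

\bibitem{LRR} R.~Lasarzik, E.~Rocca, and R.~Rossi. Existence and weak-strong uniqueness for damage systems in viscoelasticity. arXiv:2409.00528.

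\bibitem{LRTT} G.~Lazzaroni, R.~Rossi, M.~Thomas, and R.~Toader. Rate-independent damage in thermo-viscoelastic materials with inertia. \emph{J. Dynam. Differential Equations}, 30:1311--1364, 2018.

\bibitem{Maz} V.~Maz'ya. \emph{Sobolev Spaces}. Springer, 2nd edition, 2011.

\bibitem{Mie} A.~Mielke. Complete-damage evolution based on energies and stresses. \emph{Discrete Contin. Dyn. Syst. Ser. S}, 4:423--439, 2011.

\bibitem{MRZ} A.~Mielke, T.~Roub\'\i\v cek, and J.~Zeman. Complete damage in elastic and viscoelastic media and its energetics. \emph{Comput. Methods Appl. Mech. Engrg.}, 199:1242--1253, 2010.

\bibitem{MT} A.~Mielke and F.~Theil. On rate-independent hysteresis models. \emph{Nonlinear Differential Equations Appl.}, 11:151--189, 2004.

\bibitem{Mos} J.~Moser. A sharp form of an inequality by N.~Trudinger. \emph{Indiana Univ. Math. J.}, 20:1077--1092, 1971.

\bibitem{Muc} B.~Muckenhoupt. Weighted norm inequalities for the Hardy maximal function. \emph{Trans. Amer. Math. Soc.}, 165:207--226, 1972.

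\bibitem{RR} E.~Rocca and R.~Rossi. A degenerating PDE system for phase transitions and damage. \emph{Math. Models Methods Appl. Sci.}, 24:1265--1341, 2014.

\bibitem{Rou10} T.~Roub\'\i\v cek. Thermodynamics of rate-independent processes in viscous solids at small strains. \emph{SIAM J. Math. Anal.}, 42:256--297, 2010.

\bibitem{Rou13} T.~Roub\'\i\v cek. \emph{Nonlinear Partial Differential Equations with Applications}. Birkh\"auser, 2nd edition, 2013.

\bibitem{Rou19} T.~Roub\'\i\v cek. Models of dynamic damage and phase-field fracture, and their various time discretisations. arXiv:1906.04110.

\bibitem{RT} T.~Roub\'\i\v cek and G.~Tomassetti. Thermomechanics of damageable materials under diffusion: modelling and analysis. \emph{Z. Angew. Math. Phys.}, 66:3535--3572, 2015.

\end{thebibliography}
\end{document}
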